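\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{disc}[lem]{Remark}
\newtheorem{para}[lem]{}
\numberwithin{equation}{lem}

\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\J{\mathfrak J}
\def\LL{\mathcal L}
\def\X{\mathcal X}
\def\xx{\boldsymbol x}
\def\syz{\Omega}
\def\Db{\mathsf{D^b}}
\def\Dsg{\mathsf{D_{sg}}}
\def\Sg{\mathsf S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\sing}{\mathsf{Sing}}
\DeclareMathOperator{\ssupp}{\mathsf{ssupp}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
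\DeclareMathOperator{\loc}{\mathsf{loc}}

\begin{document}

\title[Summands of syzygies and smashing subcategories]{Summands of syzygies and smashing subcategories over local rings with quasi-decomposable maximal ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m,k)$ be a singular commutative noetherian local ring such that $\m$ becomes decomposable modulo a regular sequence of length $n$. We prove that $\syz^{n+1}k$ is a direct summand of a finite direct sum of syzygies of a module $M$ if and only if $\Ext_R(M,k)$ is faithful over $\Ext_R(k,k)$. The module need not be finitely generated, and it may be replaced by a homomorphism. Using the version for homomorphisms, we classify the smashing subcategories of the big singularity category, and so prove the telescope conjecture, for every ring whose localizations have quasi-decomposable maximal ideal or are Burch or Golod.
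\end{abstract}

\maketitle

\section{Introduction}

Consider a commutative noetherian local ring $(R,\m,k)$ with $\m$ decomposable. Nasseh and Takahashi \cite[Theorem A]{NT} showed that $\m$ is a direct summand of $\syz^3M\oplus\syz^4M\oplus\syz^5M$ whenever $M$ is finitely generated of infinite projective dimension. Takahashi \cite[Theorem 2.9]{T2} later removed $\syz^5M$. We begin by showing that this is a case of a statement about arbitrary homomorphisms.

\begin{intthm}\label{A}
Suppose that $\m=I\oplus J$ with $I,J\ne0$. Let $f$ be a homomorphism of $R$-modules, not necessarily finitely generated, such that $\Tor^R_j(f,k)\ne0$ for some $j\ge2$. Then the identity of $\m$ factors through $\syz^{j+1}f\oplus\syz^{j+2}f$. Unless $R/I$ and $R/J$ are both discrete valuation rings, it factors through $\syz^if$ for every $i\ge j+4$.
\end{intthm}

\noindent
These bounds are optimal. When $f$ is the identity of a finitely generated module, both assertions follow from \cite[Corollary 2.6 and Theorem 2.9]{T2}.

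Our main concern is the case where $\m$ is \emph{quasi-decomposable}, that is, $\m/(\xx)$ is decomposable for some $R$-sequence $\xx$. Here it is known that a syzygy of $k$ can be built from syzygies of $M$ with a bounded number of extensions \cite{KT,T2}. Extensions cannot always be avoided (Example \ref{fail}). The next theorem determines exactly the modules for which they can.

\begin{intthm}\label{B}
Suppose that $R$ is singular and that $\m/(\xx)$ is decomposable for an $R$-sequence $\xx$ of length $n$. Let $M$ be any $R$-module, and put $E=\Ext_R(k,k)$.
\begin{enumerate}[\rm(1)]
\item $\syz^{n+1}k$ is a direct summand of a finite direct sum of syzygies of $M$ if and only if the $E$-module $\Ext_R(M,k)$ is faithful.
\item $\syz^{n+1}k$ is a direct summand of $\syz^iM$ for all $i\gg0$ if and only if some homogeneous element of $\Ext_R(M,k)$ has zero annihilator in $E$.
\end{enumerate}
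\end{intthm}

\noindent
This comes from Theorem \ref{crit}, which treats homomorphisms, says which syzygies are needed, and applies to many more rings. We call $R$ \emph{recurrent} if some syzygy of $k$ is a direct summand of a finite direct sum of higher syzygies of $k$. This is a slight weakening of conditions studied by Takahashi \cite{T2} and by Cuong and Kobayashi \cite{CK}, and it holds if $\m$ is quasi-decomposable or $R$ is Burch or Golod. Related results on simple summands over Burch rings of depth zero are in \cite{DE,DM}. Theorem \ref{char} shows that the recurrent rings are the only ones over which even a weak form of \cite[Theorem A]{NT} holds.

The passage to homomorphisms also strengthens the classification of thick subcategories in \cite[Theorem B]{NT}. Let $\Sg(R)$ be Krause's big singularity category \cite{K2}, whose compact objects are, up to direct summands, those of $\Dsg(R)$.

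\begin{intthm}\label{C}
Let $R$ be a commutative noetherian ring all of whose localizations at prime ideals are recurrent. Then every smashing subcategory of $\Sg(R)$ is generated by objects of $\Dsg(R)$. The smashing subcategories of $\Sg(R)$, the thick subcategories of $\Dsg(R)$, and the specialization-closed subsets of $\sing R$ correspond bijectively.
\end{intthm}

\noindent
The first assertion is the telescope conjecture for $\Sg(R)$. Stevenson \cite{S} proved it for rings that are locally hypersurfaces. Theorem \ref{C} covers all the rings of \cite[Theorem B]{NT}, and it needs no Cohen--Macaulay assumption. For thick subcategories alone, the classification is known for locally dominant rings \cite{T1}. The three classes above consist of dominant rings by \cite{KM,T1}. We do not know whether Theorem \ref{C} extends to all locally dominant rings; see Remark \ref{last}.

Section \ref{s2} collects the facts we use. Section \ref{s3} proves Theorem \ref{A} and its sharpness. Section \ref{s4} proves Theorem \ref{B} and characterizes recurrent rings. Section \ref{s5} proves Theorem \ref{C}.

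\section{Background and conventions}\label{s2}

\begin{para}
Except in the proof of Theorem \ref{C}, $(R,\m,k)$ is a commutative noetherian local ring. Modules need not be finitely generated, complexes are graded homologically, and $\otimes$ means $\otimes_R$. A \emph{free complex} is a bounded below complex of free modules. For a free complex $F$ we write $\syz^bF$ for the cokernel of $F_{b+1}\to F_b$, and $F_{<b}$ for the subcomplex in degrees less than $b$. If $\HH_l(F)=0$ for $l>b$, the derived category contains an exact triangle, natural in $F$,
\begin{equation}\label{tri}
F_{<b}\to F\to(\syz^bF)[b]\to F_{<b}[1].
\end{equation}
Syzygies of modules and homomorphisms are formed from any choice of free resolutions and liftings, the resolutions of finitely generated modules being minimal. The minimal free resolution of $k$ is denoted by $G$.
\end{para}

\begin{para}\label{stable}
We call an object $X$ a \emph{summand of a morphism} $h$ if $1_X=\rho h\sigma$ for some $\rho,\sigma$. For $h=1_Y$ this says that $X$ is a direct summand of $Y$.

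If $X$ is a finitely generated module with no non-zero free summand, it suffices that $1_X-\rho h\sigma$ factor through a free module. Indeed, its image then lies in $\m X$, so $\rho h\sigma$ is an automorphism. When $R$ is singular, this applies to every syzygy of $k$ by \cite[Corollary 1.3]{D}.
\end{para}

\begin{para}\label{chi}
Put $E=\Ext_R(k,k)$. For a free complex $F$, composition in the derived category makes $\Ext_R(F,k)$ a graded left $E$-module, and $\Ext^l_R(F,k)$ is the $k$-dual of $\HH_l(k\otimes F)$.

The algebra $E$ is the enveloping algebra of a graded Lie algebra, whose degree two part is non-zero if $R$ is singular \cite[\S\S10.1--10.2]{Av}. In that case the Poincar\'e--Birkhoff--Witt theorem gives an element $\chi\in E^2$ that is neither a left nor a right zero-divisor. We fix one. By duality, $\chi\colon k\to k[2]$ induces surjections on $\Tor^R(-,k)$.
\end{para}

\begin{para}\label{dsg}
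The singularity category $\Dsg(R)$ is the quotient of the bounded derived category $\Db(R)$ of finitely generated modules by the perfect complexes. If $F$ is a free resolution of $Y\in\Db(R)$ with finitely generated terms, then
$$
\Hom_{\Dsg(R)}(X,Y)=\varinjlim\nolimits_b\Hom_{\Db(R)}(X,F/F_{<b}).
$$
For modules $X,Y$ this is also the direct limit of the groups $\Hom_R(\syz^aX,\syz^aY)$ taken modulo maps factoring through free modules; see \cite[\S3]{Be}. The displayed formula holds over any commutative noetherian ring, and it shows that $\Hom_{\Dsg(R)}$ commutes with localization. For $\X\subseteq\Dsg(R)$, the \emph{singular support} $\ssupp\X$ consists of the primes $\p$ with $X_\p\ne0$ in $\Dsg(R_\p)$ for some $X\in\X$.
\end{para}

\begin{para}\label{germ}
Let $V$ be an $R$-module. A morphism of $\Db(R)$ with perfect cone induces isomorphisms on $\Tor_j^R(-,V)$ for $j\gg0$. Hence a morphism $f$ of $\Dsg(R)$ induces maps $\Tor^R_j(f,V)$ for $j\gg0$, which are well defined and functorial up to finitely many $j$. We call $f$ \emph{essential} if $\Tor_j^R(f,k)\ne0$ for infinitely many $j$, and \emph{inessential} otherwise.
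\end{para}

\begin{para}\label{big}
Let $R$ be any commutative noetherian ring, and let $\Sg(R)$ be the homotopy category of acyclic complexes of injective $R$-modules. A triangulated subcategory is \emph{localizing} if it is closed under coproducts, and \emph{smashing} if in addition its inclusion has a right adjoint preserving coproducts. We write $\loc\X$ for the localizing subcategory generated by $\X$, and $\Hom^*(X,Y)$ for $\bigoplus_i\Hom(X,Y[i])$. We use the following facts.
\begin{enumerate}[(a)]
\item \cite[Theorem 1.1]{K2} The category $\Sg(R)$ is compactly generated. It contains $\Dsg(R)$ as a full triangulated subcategory, and the compact objects are the direct summands of objects of $\Dsg(R)$.
\item \cite[\S\S1--2]{N1} If $\X\subseteq\Dsg(R)$, then $\loc\X$ is smashing and $\loc\X\cap\Dsg(R)$ is the thick closure of $\X$. Every $X\in\Sg(R)$ lies in an exact triangle $X'\to X\to X''\to X'[1]$ with $X'\in\loc\X$ and $\Hom^*(\X,X'')=0$.
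\item \cite[Theorem A]{K1} If $\LL$ is smashing, every morphism $C\to X$ with $C$ compact and $X\in\LL$ is a composite $C\to C'\to X$, where $C'$ is compact and $C\to C'$ factors through an object of $\LL$. By (a) one can take $C'\in\Dsg(R)$.
\end{enumerate}
\end{para}

\section{Decomposable maximal ideals}\label{s3}

In this section $\m=I\oplus J$ with $I,J\ne0$, so that $IJ=0$. Fix a homomorphism $f\colon M\to N$, and denote its lifting to free resolutions by $f\colon P\to P'$ as well. The exact sequence $0\to R\to R/I\oplus R/J\to k\to0$ gives natural isomorphisms
\begin{equation}\label{mv}\tag{$*$}
\Tor_j^R(-,R/I)\oplus\Tor_j^R(-,R/J)\cong\Tor^R_j(-,k)\qquad(j\ge2).
\end{equation}
Put $A=\{j\ge2\mid\Tor_j^R(f,R/I)\ne0\}$ and $B=\{j\ge2\mid\Tor_j^R(f,R/J)\ne0\}$. The following lemma replaces the decompositions of syzygies used in \cite{NT,T2}.

\begin{lem}\label{AB}
Let $j\in A$. The following hold, as do the statements obtained by exchanging $(I,A)$ and $(J,B)$.
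\begin{enumerate}[\rm(1)]
\item $J$ is a summand of $\syz^{j+1}f$. If also $j\in B$, then so is $\m$.
\item One has $j+1\in B$.
\item If $R/I$ is not a discrete valuation ring, then $j+2\in B$.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $\syz^{j+1}M$ and $\syz^{j+1}N$ as the modules of cycles in $P_j$ and $P'_j$. By \eqref{mv} there is $v\in P_j$ with $\partial v\in IP_{j-1}$ such that $f(v)$ has non-zero class in $\Tor_j^R(N,k)$. Take a linear form on $k\otimes P'_j$ that kills the boundaries and has value $1$ on $f(v)$, and lift it to $u\colon P'_j\to R$. Then $u(\syz^{j+1}N)\subseteq\m$, and $uf(v)$ is a unit.

(1) Since $IJ=0$, we have a map $J\to\syz^{j+1}M$ given by $y\mapsto yv$. Its composite with $uf$ and the projection $\m\to J$ is multiplication by a unit. This proves the first assertion.

If $j\in B$, choose similarly $w\in P_j$ with $\partial w\in JP_{j-1}$. The classes of $f(v)$ and $f(w)$ are linearly independent by \eqref{mv}, so we may arrange that $uf(w)$ is a unit too. Define $\m\to\syz^{j+1}M$ by $x+y\mapsto xw+yv$ for $x\in I$ and $y\in J$. Its composite with $uf$ is an automorphism of $\m$.

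(2) Take $y\in J\setminus J^2$ and $z\in P_{j+1}$ with $\partial z=yv$. Then $z$ is a cycle modulo $J$. If $f(z)$ were a boundary modulo $J$, we would have $yf(v)=\partial f(z)\in J\syz^{j+1}N$. Applying $u$ would give $y\in J\m=J^2$, a contradiction.

(3) The kernel of a minimal surjection $R^{\oplus\nu}\to J$ lies between $I^{\oplus\nu}$ and $\m^{\oplus\nu}$, so it equals $I^{\oplus\nu}\oplus Z$ with $Z\subseteq J^{\oplus\nu}$. If $Z=0$, then $\m/I\cong J$ is a non-zero free $R/I$-module, and $R/I$ is a discrete valuation ring. Hence $Z\ne0$. The non-zero direct summand $Z/JZ$ of $\syz J/J\syz J$ maps to zero in $(R/J)^{\oplus\nu}$, so $\Tor_1^R(J,R/J)\ne0$. By (1), the map $\Tor^R_{j+2}(f,R/J)\cong\Tor_1^R(\syz^{j+1}f,R/J)$ is non-zero.
\end{proof}

The main result of this section contains Theorem \ref{A}.

\begin{thm}\label{dec}
Suppose that $\Tor_j^R(f,k)\ne0$ for some $j\ge2$.
\begin{enumerate}[\rm(1)]
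\item $\m$ is a summand of $\syz^af\oplus\syz^bf$ whenever $a,b>j$ and $a-b$ is odd.
\item If at most one of $R/I$ and $R/J$ is a discrete valuation ring, then $\m$ is a summand of $\syz^if$ for all $i\ge j+4$.
\item If neither is, then $\m$ is a summand of $\syz^if$ for all $i\ge j+3$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{mv} and symmetry we may assume $j\in A$. Lemma \ref{AB}(2) gives $j,j+2,\ldots\in A$ and $j+1,j+3,\ldots\in B$, so (1) follows from Lemma \ref{AB}(1).

By Lemma \ref{AB}(3), the set $A\cap B$ contains $j+2$ if $R/I$ is not a discrete valuation ring, and it contains $j+3$ if $R/J$ is not. It is closed under adding $1$ by Lemma \ref{AB}(2). Now Lemma \ref{AB}(1) gives (2) and (3).
\end{proof}

None of the bounds can be lowered, even for $j=2$ and $f=1_M$ with $M$ finitely generated. The exception in (2) is needed as well: if both quotients are discrete valuation rings, then all syzygies of $I$ are cyclic.

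\begin{ex}
Let $R=k[[x,y,z]]/(xy,xz,y^2,z^2)$ with $I=(x)$ and $J=(y,z)$, and let $M=R/(x+y)$. Then
$$
\syz M\cong R/(y),\qquad\syz^2M\cong R/(x,y),\qquad\syz^3M\cong(x)\oplus(y).
$$
The module $J$ is not cyclic, and it is indecomposable since its socle is simple. By the Krull--Schmidt theorem, $\m$ is not a direct summand of $\bigoplus_{i=0}^3\syz^iM$.
\end{ex}

\begin{ex}
Let $R=k[[x_1,\dots,x_p]]\times_kk[[y,z]]$ with $I=(x_1,\dots,x_p)$ and $J=(y,z)$. Let $M$ be the cokernel of
$$
\left(\begin{smallmatrix}x_1&0\\0&x_1\\z&-y\end{smallmatrix}\right)\colon R^{\oplus2}\to R^{\oplus3}.
$$
The kernel of this map is generated by the vector $(y,z)$, so $\syz^2M\cong R/I$ and $\syz^3M\cong I$. For $p=1$, which is \cite[Example 3.9]{NT}, the module $\syz^5M\cong I^{\oplus2}\oplus R/I$ has no direct summand $J$. For $p=2$, the module $\syz^4M\cong J^{\oplus2}\oplus R/J$ has no direct summand $I$. Thus (2) and (3) are sharp.
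\end{ex}

\section{Quasi-decomposable maximal ideals and recurrent rings}\label{s4}

\begin{defn}
The local ring $R$ is \emph{recurrent} if there are integers $a\ge0$ and $b_1,\dots,b_r>a$ such that $\syz^ak$ is a direct summand of $\bigoplus_{p=1}^r\syz^{b_p}k$.
\end{defn}

\begin{ex}\label{exs}
Regular rings are trivially recurrent. Let $R$ be singular.

(1) Suppose that $\m/(\xx)$ is decomposable for an $R$-sequence $\xx$ of length $n$. By \cite[Corollary 2.6]{T2}, $\syz^1_{R/(\xx)}k$ is a direct summand of $\syz^2_{R/(\xx)}k$. By \cite[Lemma 4.2]{NT}, $\syz^n_R\syz^t_{R/(\xx)}k$ is the direct sum of $\syz_R^{n+t}k$ and a free module. In view of \ref{stable}, $\syz^{n+1}k$ is a direct summand of $\syz^{n+2}k$.

(2) If $R$ is Burch of depth $t$, then $\syz^tk$ is a direct summand of $\syz^{t+2}k$ by \cite[Proposition 5.10]{DKT}.

(3) If $R$ is Golod of embedding dimension $e$, then $\syz^{e-1}k$ is a direct summand of $\syz^{e+1}k$ by \cite[Theorem 1.1]{CD}. Hypersurfaces and Cohen--Macaulay rings of minimal multiplicity are Golod; see \cite[\S5.2]{Av}.
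\end{ex}

The next lemma is the key step, and it holds over every local ring. The K\"unneth formula in its proof is the one behind the computation of stable cohomology by Avramov and Veliche \cite{AV}.

\begin{lem}\label{key}
Let $a\ge0$ and $b\ge1$. Let $F$ be a free complex with $\HH_l(F)=0$ for $l\ge b-a-1$, and let $g\colon F\to G$ be a chain map with $\HH_l(k\otimes g)$ surjective for $l<b$. Then $\Ext_R^a(k,\syz^bk)$ is the sum of the image of $\Ext^a_R(k,\syz^bg)$ and the image of the map $E^{a-b}\to\Ext_R^a(k,\syz^bk)$ induced by $G\to(\syz^bk)[b]$. In particular, $\Ext^a_R(k,\syz^bg)$ is surjective if $a<b$.
\end{lem}

\begin{proof}
Put $i=b-a$, and apply $\Hom(k[i],-)$, taken in the derived category, to the triangles \eqref{tri} for $F$ and $G$. Since $F[1]$ has no homology in degrees $\ge i$, we have $\Hom(k[i],F[1])=0$. This gives a commutative diagram with exact rows
$$
\xymatrix@C=1.5pc@R=1.5pc{
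&\Ext^a_R(k,\syz^bF)\ar[r]\ar[d]&\Hom(k[i],F_{<b}[1])\ar[r]\ar[d]^\gamma&0\\
E^{a-b}\ar[r]&\Ext^a_R(k,\syz^bk)\ar[r]&\Hom(k[i],G_{<b}[1]).
}
$$
It is enough to show that $\gamma$ is surjective.

For a bounded free complex $L$ we have $\Hom_R(G,L)\cong\Hom_R(G,R)\otimes L$. Using an injective resolution of $R$, we see that $\Hom_R(G,R)$ is quasi-isomorphic to a complex of $k$-vector spaces. Hence there is an isomorphism, natural in $L$,
$$
\Ext_R(k,L)\cong\Ext_R(k,R)\otimes_k\HH(k\otimes L).
$$
For $l<b$, the map $\HH_l(k\otimes F_{<b})\to\HH_l(k\otimes F)$ is surjective and $\HH_l(k\otimes G_{<b})=\HH_l(k\otimes G)$. So $\HH(k\otimes F_{<b})\to\HH(k\otimes G_{<b})$ is surjective, and therefore so is $\gamma$.
\end{proof}

We come to the main result of this section. It applies in particular to the lifting of any homomorphism of modules to free resolutions.

\begin{thm}\label{crit}
Let $R$ be singular, and let $\syz^ak$ be a direct summand of $\bigoplus_{p=1}^r\syz^{b_p}k$, where $a<b_p\le b$ for all $p$. Let $f\colon P\to P'$ be a chain map of free complexes having no homology in positive degrees. Let $H\subseteq\Ext_R(P,k)$ be the image of $\Ext_R^{>0}(f,k)$. The following are equivalent.
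\begin{enumerate}[\rm(i)]
\item $\syz^ak$ is a summand of a finite direct sum of maps $\syz^if$ with $i\ge0$.
\item $H$ is a faithful $E$-module.
\item There are homogeneous $h_1,\dots,h_s\in H$ with no non-zero common annihilator in $E^{<b}$.
\end{enumerate}
If $h_q$ in {\rm(iii)} has degree $j_q$, then $\syz^ak$ is a summand of $\bigoplus_{p,q}\syz^{b_p+j_q}f$.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii): Apply $\Ext_R^{>0}(-,k)$. Up to shifts of degree, the identity of the $E$-module $E^{>a}$ factors through a direct sum of maps $\Ext_R^{>i}(f,k)$, whose images lie in $H$. So a homogeneous element killing $H$ kills a power of $\chi$, and is zero.

(ii)$\Rightarrow$(iii): This holds because $E^{<b}$ has finite dimension over $k$.

(iii)$\Rightarrow$(i): Represent $h_q$ by a composite of $f[-j_q]$ and a chain map $P'[-j_q]\to G$. Together these composites give
$$
g\colon F=\textstyle\bigoplus_qP[-j_q]\longrightarrow G.
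$$
Since each $j_q$ is positive, $\HH_l(F)=0$ for $l\ge0$. The map $\Ext^l_R(g,k)$ sends $\alpha$ to $(\alpha h_q)_q$. It is injective for $l<b$, so $\HH_l(k\otimes g)$ is surjective for $l<b$. By Lemma \ref{key}, $\Ext_R^a(k,\syz^{b_p}g)$ is surjective for every $p$.

Write the identity of $\syz^ak$ as $\sum_p\rho_p\sigma_p$ with $\sigma_p\colon\syz^ak\to\syz^{b_p}k$. For any module $X$, the group $\Ext_R^a(k,X)$ is the quotient of $\Hom_R(\syz^ak,X)$ by the maps that extend to $G_{a-1}$. Hence there are maps $\tau_p\colon\syz^ak\to\syz^{b_p}F$ such that $\sigma_p-(\syz^{b_p}g)\tau_p$ factors through a free module. By \ref{stable}, $\syz^ak$ is a summand of $\bigoplus_p\syz^{b_p}g$. As $\syz^{b_p}g$ factors through $\bigoplus_q\syz^{b_p+j_q}f$, this proves (i) and the last assertion.
\end{proof}

\begin{para}[\emph{Proof of Theorem \ref{B}}]
By Example \ref{exs}(1), Theorem \ref{crit} applies to $f=1_M$ with $a=n+1$, $r=1$ and $b=b_1=n+2$.

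(1) If $\alpha\in E$ kills $\Ext_R^{>0}(M,k)$, then $\alpha\chi$ kills $\Ext_R(M,k)$. So one of these modules is faithful if and only if the other is, and the theorem gives the assertion.

(2) Suppose that $\syz^{n+1}k$ is a direct summand of some $\syz^iM$. Then a shift of $E^{>n+1}$ embeds in $\Ext_R(M,k)$, and the image of a power of $\chi$ has zero annihilator.

Conversely, let $h\in\Ext_R^j(M,k)$ have zero annihilator. Replacing $h$ by $\chi h$, we may assume $j>0$. By the last assertion of the theorem, $\syz^{n+1}k$ is a direct summand of $\syz^iM$ for $i=j+n+2$. If this holds for some $i$, then $\syz^{n+2}k$ is a direct summand of $\syz^{i+1}M$ by \ref{stable}, and hence so is $\syz^{n+1}k$. Thus it holds for all $i\ge j+n+2$.\qed
\end{para}

\begin{ex}\label{fail}
Let $S=k[x,y]/(x,y)^2$, $R=S[[z]]$ and $M=R/(x,y)$. Then $\m/(z)$ is decomposable and $M$ has infinite projective dimension. The K\"unneth formula gives $E=\Ext_S(k,k)\otimes_k\bigwedge(\xi)$ with $\xi$ of degree one, and $\Ext_R(M,k)=E/\xi E$. This module is not faithful. Hence $\syz^2k$ is not a direct summand of any finite direct sum of syzygies of $M$.
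\end{ex}

The obstruction in this example disappears after tensoring with a perfect complex, and this property characterizes recurrent rings.

\begin{thm}\label{char}
The following are equivalent for a singular local ring $R$.
\begin{enumerate}[\rm(1)]
\item $R$ is recurrent.
\item There is a perfect complex $Q$ such that, for every essential morphism $f$ of $\Dsg(R)$, the object $k$ is a summand of a finite direct sum of shifts of $f\otimes Q$.
\item For every non-zero $X\in\Dsg(R)$ there is a perfect complex $Q$ such that $k$ is a direct summand of $X\otimes Q$ in $\Dsg(R)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2): Take $a,b$ as in Theorem \ref{crit} and put $Q=G_{<b}$. Up to isomorphism and shift, $f$ is a chain map $P\to P'$ of free complexes with finitely generated terms such that $P\otimes Q$ and $P'\otimes Q$ have no homology in positive degrees. Since $f$ is essential, there are $j>0$, a class $v\in\HH_j(k\otimes P)$ and a chain map $u\colon P'\to G[j]$ such that $uf$ sends $v$ to $1\in k\otimes G_0$.

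Let $\mu\colon G\otimes G\to G$ lift the augmentation $G\otimes G\to k$. Its restriction to $G_0\otimes G=G$ lifts $1_k$, so it is an automorphism. Consider the composite
$$
h\colon P\otimes Q\xrightarrow{f\otimes Q}P'\otimes Q\xrightarrow{u\otimes Q}(G\otimes Q)[j]\xrightarrow{\mu}G[j].
$$
On $\HH(k\otimes-)$ it sends $v\otimes y$ to $\mu(1\otimes y)$, so its image contains $k\otimes G_l$ for all $l<b$. Dually, no non-zero element of $E^{<b}$ kills the class $h\in\Ext_R^j(P\otimes Q,k)$. By Theorem \ref{crit}, $\syz^ak$ is a summand of a finite direct sum of maps $\syz^i(f\otimes Q)$. In $\Dsg(R)$ these are shifts of $k$ and of $f\otimes Q$, respectively.

(2)$\Rightarrow$(3): The morphism $1_X$ is essential, and a finite direct sum of shifts of $Q$ is perfect.

(3)$\Rightarrow$(1): Call a morphism of $\Dsg(R)$ with source $k$ \emph{negative} if it factors through a finite direct sum of objects $k[-c]$ with $c>0$. We proceed in three steps.

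Step 1: \emph{If some non-zero $\alpha\in E^i$ is negative, then $R$ is recurrent.} Put $L=G_{<i+1}$. The map $\HH_i(\alpha\otimes L)$ is the non-zero map $\Tor_i^R(k,k)\to\Tor_0^R(k,k)$ induced by $\alpha$. As $k\otimes L$ has zero differential, $k[i]$ is a summand of $\alpha\otimes L$. On the other hand, $\alpha\otimes L$ factors through a finite direct sum of objects $k[-c]\otimes L$ with $c>0$, each of which is a direct sum of objects $k[l]$ with $l<i$. Hence $k$ is a direct summand in $\Dsg(R)$ of a finite direct sum of modules $\syz^ck$ with $c>0$. Taking $a$-th syzygies for $a\gg0$, we see from \ref{dsg} and \ref{stable} that $R$ is recurrent.

Step 2: \emph{Every morphism $k\to k[i]$ of $\Dsg(R)$ is the sum of an element of $E^i$ and a negative morphism.} By \ref{dsg} it is represented by an element of $\Ext_R^{b+i}(k,\syz^bk)$ with $b\gg0$. Apply Lemma \ref{key} with $a=b+i$ to a chain map $G[-2N]\to G$ representing $\chi^N$, where $N\gg0$.

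Step 3. Complete $\chi$ to an exact triangle $Y\to k\to k[2]\to Y[1]$. If $Y=0$ in $\Dsg(R)$, then $1_k$ is negative and Step 1 applies. Otherwise (3) gives a split monomorphism $k\to Y\otimes Q$, where we may take $Q$ minimal. Let $\sigma$ be its composite with $Y\otimes Q\to k\otimes Q$. Then $(\chi\otimes Q)\sigma=0$. By \ref{chi} and the K\"unneth formula, $\chi\otimes Q$ is surjective on $\Tor^R(-,k)$. So $Y\otimes Q\to k\otimes Q$ is injective on $\Tor^R(-,k)$, and $\sigma$ is essential. Since $k\otimes Q$ is a finite direct sum of shifts of $k$, Step 2 gives $\sigma=\beta+\iota$ with $\beta$ a morphism of $\Db(R)$ and $\iota$ negative.

Suppose $\beta\ne0$. The subcomplexes $Q_{<l}$ give a finite filtration of $\Ext_R(k,k\otimes Q)$ whose factors are direct sums of shifts of $E$. On these $\chi\otimes Q$ acts as left multiplication by $\chi$, up to sign, hence injectively. So $(\chi\otimes Q)\beta\ne0$ in $\Db(R)$. In $\Dsg(R)$ it equals $-(\chi\otimes Q)\iota$, so one of its components is a non-zero negative element of $E$.

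Suppose $\beta=0$, so that $\sigma$ is negative. By \ref{dsg}, $\sigma$ is represented by a morphism $\sigma'\colon k\to Z$ of $\Db(R)$. As $\Tor_j^R(\sigma',k)\ne0$ for some $j$, there is $u\colon Z\to k[j]$ with $u\sigma'\ne0$ in $E^j$. This element is negative.

In both cases Step 1 shows that $R$ is recurrent.
\end{proof}

\section{Smashing subcategories}\label{s5}

To prove Theorem \ref{C} we follow Krause \cite{K1} and study a smashing subcategory through the morphisms of $\Dsg(R)$ that factor through it. The result is modeled on Neeman's classification for derived categories \cite{N2}. Theorem \ref{char} controls the essential morphisms, and the next lemma controls the others. The use of the Koszul complex in its first part is borrowed from \cite{AIM}.

\begin{lem}\label{nil}
Let $R$ be any local ring.
\begin{enumerate}[\rm(1)]
\item For $N\gg0$, every morphism $k\to X$ of $\Dsg(R)$ that is a composite of $N$ inessential morphisms is zero.
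\item Let $\p\in\sing R$ and $a\in R\setminus\p$. For $N\gg0$, the morphism $a\cdot1_{R/\p}$ of $\Dsg(R)$ is not a composite of $N$ inessential morphisms.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a sequence of $N$ composable inessential morphisms. By the calculus of fractions, it is isomorphic in $\Dsg(R)$ to a sequence of chain maps between minimal free complexes with finitely generated terms. In high degrees these maps have entries in $\m$. Replacing each complex $F$ by $F/F_{<b}$ with $b\gg0$, we may assume this in all degrees. So the composite is isomorphic to a chain map $h\colon F\to F'$ with $h(F)\subseteq\m^NF'$.

(1) Let $K$ be the Koszul complex on a minimal generating set of $\m$, of length $e$. For $N\gg0$ the subcomplex $C\subseteq K$ with $C_i=\m^{N-i}K_i$ is acyclic, by a lemma of Serre \cite[Lemma 4.1.6]{Av}. The map $K\otimes h$ factors through the acyclic complex $C\otimes F'$. Hence the given composite $f\colon k\to X$ satisfies $K\otimes f=0$ in $\Dsg(R)$. The projection $\pi\colon K\to R[e]$ gives
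$$
f[e]\circ(\pi\otimes k)=(\pi\otimes X)\circ(K\otimes f)=0.
$$
Since $\pi\otimes k$ is a split epimorphism, $f=0$.

(2) If $\p=\m$, then $a\cdot1_k$ is essential and the claim is clear. Otherwise choose a discrete valuation ring $V$ that dominates $R/\p$ and has the same fraction field $\kappa(\p)$. Let $t$ be a uniformizer, and take $N$ so large that $a\notin t^NV$.

Let $T_j(-)$ be $\Tor_j^R(-,V)$ modulo its $V$-torsion. The free $V$-module $T_j(R/\p)$ has rank equal to the $j$-th Betti number of $\kappa(\p)$ over $R_\p$. This is positive for all $j\ge0$, since $R_\p$ is singular. If $h$ is as above, then $h\otimes V$ is $t^N$ times a chain map, so $T_j(h)$ has image in $t^NT_j(F')$. Were $h$ isomorphic to $a\cdot1_{R/\p}$, we would get $aT_j(R/\p)\subseteq t^NT_j(R/\p)$ for $j\gg0$ by \ref{germ}. This contradicts $a\notin t^NV$.
\end{proof}

\begin{para}[\emph{Proof of Theorem \ref{C}}]
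Here $R$ need not be local. For a specialization-closed subset $W$ of $\sing R$, put $\LL_W=\loc\{R/\p\mid\p\in W\}$. We first show that every smashing subcategory $\LL$ has this form.

Let $\Phi\colon\Sg(R)\to\Sg(R)/\LL$ be the quotient functor. Let $\J$ be the ideal of morphisms of $\Dsg(R)$ killed by $\Phi$, that is, of those factoring through an object of $\LL$. By \ref{big}(c), every member of $\J$ is a composite of two members of $\J$, and hence of arbitrarily many. Put
$$
W=\{\p\in\sing R\mid\text{$f_\p$ is essential over $R_\p$ for some $f\in\J$}\}.
$$
Thus, if $\p\notin W$ and $f\in\J$, then $f_\p$ is a composite of arbitrarily many inessential morphisms.

Step 1: \emph{If $f\in\J$ and $Q$ is a bounded complex of finitely generated free modules, then $f\otimes Q\in\J$.} We use induction on the number of non-zero terms of $Q$, the case of one term being clear. Choose a truncation $Q'=Q_{<b}$ such that $Q'$ and $Q/Q'$ both have fewer terms. Write $f$ as $X\xrightarrow{f_1}Y\xrightarrow{f_2}Z$ with $f_1,f_2\in\J$. Since $\Phi(f_1\otimes Q/Q')=0$, the morphism $\Phi(f_1\otimes Q)$ factors through $\Phi(Y\otimes Q')$. Since $\Phi(f_2\otimes Q')=0$, it follows that $\Phi(f\otimes Q)=0$.

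Step 2: \emph{For $\p\in W$ there is $a\notin\p$ with $a\cdot1_{R/\p}\in\J$.} Take $f\in\J$ with $f_\p$ essential, and apply Theorem \ref{char}(2) to $R_\p$. After clearing denominators in its differentials, the perfect complex given there is the localization of a bounded complex of finitely generated free $R$-modules. So by Step 1, $\kappa(\p)=(R/\p)_\p$ is a summand of $h_\p$ for some $h\in\J$. The claim follows because $\Hom_{\Dsg(R)}$ commutes with localization.

Step 3: \emph{The set $W$ is specialization-closed.} Let $\p\in W$ and $\q\supseteq\p$, and take $a$ as in Step 2. If $\q\notin W$, then multiplication by $a$ on $R_\q/\p R_\q$ is a composite of arbitrarily many inessential morphisms. This contradicts Lemma \ref{nil}(2).

Step 4: \emph{One has $\LL_W\subseteq\LL$.} Otherwise take $\p\in W$ maximal with $R/\p\notin\LL$, and take $a$ as in Step 2. The module $R/(\p+aR)$ has a finite filtration with factors $R/\q$, where $\q\supsetneq\p$. By Step 3 and maximality it lies in $\LL$. Hence $\Phi(a\cdot1_{R/\p})$ is both invertible and zero. This gives $R/\p\in\LL$, a contradiction.

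Step 5: \emph{One has $\LL\subseteq\LL_W$.} By \ref{big}(b) and Step 4, it suffices to show that an object $X\in\LL$ with $\Hom^*(R/\p,X)=0$ for all $\p\in W$ is zero. Suppose $X\ne0$. The modules $R/\p$ with $\p$ prime generate $\Dsg(R)$, so we can choose $\p$ maximal such that $\Hom^*(R/\p,X)\ne0$. Then $\p\notin W$. For $a\notin\p$, maximality gives $\Hom^*(R/(\p+aR),X)=0$, so $a$ acts bijectively on $\Hom^*(R/\p,X)$.

Take a non-zero $g\colon R/\p\to X[i]$. By \ref{big}(c) it factors through some $h\colon R/\p\to C$ in $\J$. Lemma \ref{nil}(1) over $R_\p$ gives $h_\p=0$. So $ah=0$, and hence $ag=0$, for some $a\notin\p$. This is a contradiction.

Thus $\LL=\LL_W$, which proves the first assertion. Conversely, let $W$ be any specialization-closed subset of $\sing R$. By \ref{big}(b), $\LL_W$ is smashing and $\LL_W\cap\Dsg(R)=\thick\{R/\p\mid\p\in W\}$. For $\p\in\sing R$, the singular support of $R/\p$ contains $\p$ and consists of primes containing $\p$. So $\ssupp(\LL_W\cap\Dsg(R))=W$, and $W\mapsto\LL_W$ is a bijection onto the smashing subcategories.

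Finally, the map $\X\mapsto\loc\X$ from thick subcategories to smashing subcategories is injective by \ref{big}(b), and surjective by the first assertion. The resulting bijection from thick subcategories to subsets of $\sing R$ is $\X\mapsto\ssupp\X$.\qed
\end{para}

\begin{disc}\label{last}
(1) Some hypothesis at the non-maximal primes is needed, even if $R$ is Cohen--Macaulay and $\m$ is decomposable. Let $R=k[[t,x,y]]/(x^2,y^2)\times_kk[[z]]$ and $\p=(x,y,z)$, so that $\sing R=\{\p,\m\}$. The objects with bounded Betti numbers over $R_\p$ form a thick subcategory of $\Dsg(R)$ that contains $R/(x,z)$ but not $R/\p$. It is therefore proper, although its singular support is $\sing R$.

(2) A local ring is \emph{dominant} if every non-zero thick subcategory of its singularity category contains $k$. Kimura \cite[Theorem 7.3]{Ki} shows that a Gorenstein local ring containing a field is dominant if $\m^3=0$ and it is not a complete intersection. Such a ring is not recurrent, since the syzygies of $k$ are indecomposable and pairwise non-isomorphic. By Theorem \ref{char}, the argument of Step 2 cannot be applied to it. We leave open whether Theorem \ref{C} holds for all locally dominant rings.
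\end{disc}

\end{document}
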